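\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\BP}{\mathrm{BP}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{Faster Medians and the Hardness of Small Parsimony\\ on RNA Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Motivation:}
Ancestral RNA secondary structures can be inferred by parsimony, comparing structures through their base pairs (Robinson-Foulds, or RF, distance) or through their loops (Internal-Leafset, or IL, distance). For $p$ structures of length $n$, Marchand \emph{et al.} computed an IL median in time $O(pn^5)$, and in time $O(pn^3)$ when its loops must occur in the input. They asked for faster algorithms and left the IL small parsimony problems open.

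\noindent\textbf{Results:}
We compute an unconstrained IL median in time $O(pn+n^2)$, and also in time $p^{O(p)}n$. The problem is thus solvable in linear time for every fixed $p$ and for all $p\ge n$. We compute a constrained median in time $O(pn^2)$, and show that under the $k$-Cycle hypothesis the exponent of $n$ is optimal already for three structures. We also solve unconstrained RF small parsimony in linear time. Finally, we prove that small parsimony is NP-hard on four leaves, for the IL distance with or without constraints and for the RF distance with the loop constraint.
\end{abstract}

\section{Introduction}

The function of a non-coding RNA depends largely on the structure into which it folds, and homologous RNAs often keep similar secondary structures after their sequences have diverged. Reconstructing the structures of their ancestors is therefore one way to study how a function evolved.

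Parsimony methods for ancestral sequences go back to \citet{fitch} and \citet{hartigan}. For RNA, \citet{bradley} developed a likelihood method, and \citet{tremblay} a parsimony method for sequences subject to structural constraints. \citet{marchand} posed the question directly on aligned structures, represented as trees. Their Median Problem asks for one structure that is closest to the inputs in total. Their Small Parsimony Problem asks for a structure at every internal node of a phylogeny $\mathbb T$. The output may be unconstrained (NC), or restricted to loops of the input (ILC).

To our knowledge, the bounds of \citet{marchand} are the best known for these problems. Table~\ref{tab} compares them with ours. The comparison between the two medians is reversed: for three trees, the case that arises in median-based heuristics on binary phylogenies, the unconstrained median takes linear time, while the constrained one conditionally requires essentially quadratic time.

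\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Problem & \citet{marchand} & This article\\
\hline
IL\_NC Median & $O(pn^5)$ & $O(pn+n^2)$ and $p^{O(p)}n$\\
\hline
IL\_ILC and RF\_ILC Median & $O(pn^3)$ & $O(pn+n^2\min(p,n))$\\
 & & no $O(n^{2-\varepsilon})$ for $p=3$ (conditional)\\
\hline
RF\_NC Small Parsimony & $O(pn|V(\mathbb T)|)$ & $O(n|V(\mathbb T)|)$\\
\hline
IL\_NC, IL\_ILC and RF\_ILC & open & NP-hard for $p=4$\\
Small Parsimony & & \\
\hline
\end{tabular}
\caption{Previous and new results. The detailed analysis of \citet{marchand} gives $O(pn^3+n^5)$ for the first line. The lower bound assumes the $k$-Cycle hypothesis.}
\label{tab}
\end{table}

We build on several earlier ideas. The view of a median as a partition of minimum weight is due to \citet{marchand}. Restricting a folding recurrence to a short list of candidates is standard in sparse RNA folding \citep{wexler}. Our lower bound draws a graph on three pages after logarithmic subdivision, in the spirit of \citet{dujmovic}. Our NP-hardness proof simulates the energy function used by \citet{barahona} for the planar Ising model in a field. The same threshold of four leaves was found for the breakpoint distance by \citet{kovac}.

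Section~\ref{sec:median} treats the medians and Section~\ref{sec:sp} small parsimony. The longer proofs are in the Appendix.

\section{Preliminaries}

\subsection{RNA Trees as Partitions}

We write $[i,j]=\{i,\dots,j\}$, which is empty if $i>j$, and $L=[0,n+1]$. An \emph{RNA tree} has the positions of $L$ as leaves and the base pairs of a secondary structure as internal nodes. Its root is the fictive pair $(0,n+1)$. The \emph{internal leafset} of a base pair consists of its two bases and of the unpaired bases of the loop that it closes. We work directly with these sets.

\begin{definition}[Blocks and structural partitions]
A \emph{block} is a subset $I\subseteq L$ with $|I|\ge2$. Its \emph{span} is $\spn(I)=[\min I,\max I]$, and its \emph{gaps}, which form the set $\Gamma(I)$, are the maximal intervals of $\spn(I)\setminus I$. We say that $I$ \emph{encloses} $J$ if $J$ lies in a gap of $I$. Two blocks \emph{cross} if there are $a<b<a'<b'$ with $a,a'$ in one and $b,b'$ in the other. Distinct blocks \emph{conflict} if they intersect or cross, and are \emph{compatible} otherwise. A \emph{structural partition} of an interval is a partition into pairwise compatible blocks.
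\end{definition}

If $I$ and $J$ are compatible and $J$ meets $\spn(I)$, then $I$ encloses $J$. We use this fact throughout.

Taking internal leafsets is a bijection from RNA trees to the structural partitions of $L$ in which $0$ and $n+1$ share a block \citep{marchand}. We identify a tree $T$ with its set of blocks. Its base pairs are $\BP(T)=\{(\min I,\max I)\mid I\in T\}$.

\subsection{Distances and Problems}

The two distances are
\[
d_{\IL}(T,T')=|T\,\Delta\,T'|,\qquad d_{\RF}(T,T')=|\BP(T)\,\Delta\,\BP(T')|.
\]
Given input trees $T_1,\dots,T_p$, a tree satisfies the constraint ILC if each of its blocks occurs in an input tree, and BPC if each of its base pairs does. The constraint DLC of \citet{marchand} is equivalent to BPC, and NC imposes nothing.

\begin{problem}[D\_C Median]~\\
\textbf{Input:} RNA trees $T_1,\dots,T_p$ on $L$.\\
\textbf{Output:} A tree $M$ satisfying C that minimizes $\sum_k d_{\mathrm D}(T_k,M)$.
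\end{problem}

\begin{problem}[D\_C Small Parsimony]~\\
\textbf{Input:} A rooted phylogeny $\mathbb T$ whose $p$ leaves carry $T_1,\dots,T_p$.\\
\textbf{Output:} Trees satisfying C at the internal nodes of $\mathbb T$ that minimize the sum of $d_{\mathrm D}$ over the edges.
\end{problem}

Running times refer to the word RAM, and each tree has size $\Theta(n)$.

\section{Computational Complexity of the Medians}\label{sec:median}

For $p\le2$ the tree $T_1$ is a median, so we assume $p\ge3$. Let $f(I)$ be the number of input trees that contain the block $I$. We call $I$ an \emph{input block} if $f(I)>0$. The \emph{weight} of $I$ is $w(I)=p-2f(I)$, and the weight of a set of blocks is the sum of their weights. Then
\[
\sum_k d_{\IL}(T_k,M)=\sum_k|T_k|+w(M),
\]
so an IL median is a tree of minimum weight. The input blocks have total size $p(n+2)$. A lexicographic radix sort therefore identifies equal blocks and gives all values $f(I)$ in time $O(pn)$.

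\subsection{IL\_NC Medians}

For an interval $X$, let $c(X)$ be the minimum weight of a structural partition of $X$. Thus $c(\emptyset)=0$, and $c(X)=\infty$ if $|X|=1$. For a block $I$, put
\[
g(I)=w(I)+\sum_{X\in\Gamma(I)}c(X).
\]
Without a constraint we may merge blocks, and the merged block never weighs more than $p$.

\begin{lemma}[Merging]\label{lem:merge}
Let $S$ be a structural partition, and let $\mathcal A\subseteq S$ be non-empty and contain every block of $S$ that encloses a member of $\mathcal A$. Replacing $\mathcal A$ by its union gives a structural partition.
\end{lemma}
\begin{proof}
A block of $S\setminus\mathcal A$ encloses no member of $\mathcal A$. Its span therefore avoids the union, and it cannot cross the union.
\end{proof}

In particular, a minimum-weight structural partition of $L$ is an RNA tree. If $0$ and $n+1$ were in different blocks, neither would be an input block, and merging them would save at least $p$. So it suffices to compute $c(L)$.

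\subsubsection*{Algorithm for any number of trees}

Call a block \emph{heavy} if $f(I)>p/4$ and \emph{major} if $f(I)>p/2$. A position lies in at most three heavy blocks and at most one major block. Let $\mu(X)$ be the minimum of $\sum_B g(B)$ over all families, possibly empty, of major blocks $B\subseteq X$ with disjoint spans. We have $\mu(\emptyset)=0$ and
\begin{equation}\label{eq:mu}
\mu([i,j])=\min\bigl\{\mu([i+1,j]),\ g(B)+\mu([\max B+1,j])\bigr\},
\end{equation}
where the second term is present if there is a major block $B\subseteq[i,j]$ with $\min B=i$.

The main idea is that an optimal partition cannot begin and end with two different blocks that are both infrequent. If blocks may be removed from either end of an interval, only heavy ones need to be tried.

\begin{lemma}[Two-sided recurrence]\label{lem:rec}
For $i<j$, the value $c([i,j])$ is the minimum of the following terms:
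\begin{enumerate}
\item[(a)] $p+\mu([i+1,j-1])$;
\item[(b)] $g(I)$, for each input block $I$ with span $[i,j]$;
\item[(c)] $g(B)+c([\max B+1,j])$, for each heavy $B$ with $\min B=i$ and $\max B<j$;
\item[(d)] $c([i,\min B-1])+g(B)$, for each heavy $B$ with $\min B>i$ and $\max B=j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each finite term in (b)--(d) is the weight of a structural partition. For (a), take a family attaining $\mu([i+1,j-1])$, partition its gaps optimally, and put all other positions in one block. This block contains $i$ and $j$ and weighs at most $p$. So no term is smaller than $c([i,j])$.

Conversely, among the minimum-weight structural partitions of $[i,j]$, let $S$ have the fewest blocks. Any two or more blocks of $S$ to which Lemma~\ref{lem:merge} applies have total weight less than $p$.

Suppose that $i$ and $j$ lie in different blocks $A$ and $B$. No block encloses them, so $w(A)+w(B)<p$, that is, $f(A)+f(B)>p/2$. One of them is heavy, and a term in (c) or (d) is at most $w(S)$.

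Suppose that $i$ and $j$ lie in one block $I$. If $I$ is an input block, then (b) applies. Otherwise $w(I)=p$. Any block $B$ of $S$ that is enclosed only by $I$ then satisfies $p+w(B)<p$, so it is major. These blocks have disjoint spans, and $w(S)\ge p+\sum_B g(B)\ge p+\mu([i+1,j-1])$.
\end{proof}

We process the intervals by increasing length. Each value $g(I)$ is computed once, in time $O(|I|)$, when $\spn(I)$ is reached. Each input block contributes one term (b) overall. Apart from these terms, \eqref{eq:mu} and Lemma~\ref{lem:rec} take constant time per interval. The total time, including backtracking, is $O(pn+n^2)$.

\subsubsection*{Algorithm for a fixed number of trees}

For small $p$ we compute $c$ only on $L$ and on the gaps of major blocks. In an optimal partition of such an interval, consider the blocks that are neither major nor enclosed by a major block. Either they can all be merged at no loss, or fewer than $p$ of them have positive weight. In the second case a search tree of depth less than $p$ finds those of positive weight. An amortization argument shows that all the searches together inspect each position only $p^{O(p)}$ times. The details are in the Appendix.

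\begin{theorem}\label{thm:nc}
An IL\_NC median of $p$ RNA trees can be found in time $O(pn+n^2)$, and also in time $p^{O(p)}n$. In particular, it can be found in time linear in the input size when $p$ is fixed and when $p\ge n$.
\end{theorem}

\subsection{IL\_ILC and RF\_ILC Medians}

Under ILC we cannot merge blocks, but we can still avoid evaluating a block more than once. Define $\tilde c(X)$ as $c(X)$, allowing only input blocks. For each input base pair $(i,k)$, let $\gamma(i,k)$ be the minimum of $w(I)+\sum_{X\in\Gamma(I)}\tilde c(X)$ over the input blocks $I$ with span $[i,k]$. Considering the block that contains $i$ gives, for $i\le j$,
\[
\tilde c([i,j])=\min_{(i,k):\ k\le j}\ \bigl\{\gamma(i,k)+\tilde c([k+1,j])\bigr\},
\]
where $(i,k)$ ranges over input base pairs and an empty minimum is $\infty$.

All values $\gamma$ together cost $O(pn)$, and each of the $O(n^2)$ entries has at most $\min(p,n+1)$ terms. Every input block that contains $0$ also contains $n+1$, so the partition found for $L$ is a tree. For the RF distance the same algorithm applies, with $f(I)$ replaced by the number of input trees that have the base pair $(\min I,\max I)$.

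\begin{theorem}\label{thm:ilc}
An IL\_ILC or RF\_ILC median can be found in time $O(pn+n^2\min(p,n))$.
\end{theorem}

It is natural to ask whether the linear bound of Theorem~\ref{thm:nc} extends to the constrained problems. The \emph{$k$-Cycle hypothesis} \citep{ancona,probst} states that for every $\varepsilon>0$ there is a $k$ such that a directed cycle of length $k$ cannot be detected in $m$-edge graphs in time $O(m^{2-\varepsilon})$. Under this hypothesis the answer is no. The reduction itself is unconditional, and is given in the Appendix.

\begin{theorem}\label{thm:lb}
Suppose that an IL\_ILC or RF\_ILC median of three RNA trees can be found in time $O(n^{2-\varepsilon})$, where $0<\varepsilon<1$. Then, for every fixed $k\ge3$, a directed $k$-cycle can be detected in time $m^{2-\varepsilon}\log^{O(1)}m$.
\end{theorem}

\section{Computational Complexity of Small Parsimony}\label{sec:sp}

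\subsection{RF\_NC Small Parsimony}

Following \citet{feijao}, \citet{marchand} run the Fitch-Hartigan algorithm separately on the presence or absence of each base pair $\pi$. Their procedure can be stated as follows. At a leaf $u$, let $s_u(\pi)$ be $1$ if $\pi$ is present and $0$ otherwise. At an internal node $u$, let $s_u(\pi)$ be $0$, $\frac12$ or $1$ according as the mean of $s_v(\pi)$ over the children $v$ of $u$ is less than, equal to or greater than $\frac12$. Then, from the root down, place $\pi$ at $u$ if $s_u(\pi)=1$, or if $s_u(\pi)=\frac12$ and $u$ has a parent at which $\pi$ was placed. This minimizes the number of changes of each $\pi$ \citep{hartigan}.

We observe that only $O(n)$ base pairs matter at each node.

\begin{lemma}\label{lem:sparse}
If each input tree contains at most one base pair of a set $\Pi$, then $\sum_{\pi\in\Pi}s_u(\pi)\le1$ for every node $u$.
\end{lemma}
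\begin{proof}
This holds at the leaves. At an internal node, the means over the children sum to at most $1$ by induction. So either one mean exceeds $\frac12$ and all others are below $\frac12$, or none exceeds $\frac12$ and at most two equal $\frac12$.
\end{proof}

Apply the lemma to two base pairs that cross or share a position. If both are placed at $u$, both have score $\frac12$, so $u$ has a parent at which both are placed. This is impossible by induction from the root. We thus recover the result of \citet{marchand} that the procedure outputs RNA trees, and hence an optimal solution.

Now apply the lemma to all base pairs with a given left end $i$. At most two of them have non-zero score at $u$, and only these can be placed at $u$. We find them from the lists of the children of $u$, adding up scores in an array indexed by the right end. For each $i$ this takes time proportional to the number of children.

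\begin{theorem}\label{thm:rf}
RF\_NC Small Parsimony can be solved in time $O(n|V(\mathbb T)|)$, which is linear in the total size of the input and output.
\end{theorem}

\subsection{IL\_C and RF\_ILC Small Parsimony}

With three leaves, the triangle inequality reduces small parsimony to a median. We show that one more leaf makes it hard. The reduction starts from a cubic planar graph. One ancestor makes a binary choice for each vertex, and the other ancestor makes one for each edge. Long helices keep the choices within each ancestor separate, and hairpins shared by the two ancestors couple a vertex to its edges. The proof is in the Appendix.

\begin{theorem}\label{thm:np}
The IL\_NC, IL\_BPC, IL\_ILC and RF\_ILC Small Parsimony Problems are NP-hard, even when $\mathbb T$ is a binary phylogeny with four leaves.
\end{theorem}

\section{Conclusion}

We have reduced the time for the unconstrained IL median from quintic to quadratic in $n$, and to linear when $p$ is fixed or at least $n$. For the constrained medians, the exponent of $n$ is $2$ unless the $k$-Cycle hypothesis fails. The small parsimony problems for which \citet{marchand} used a median-based heuristic are NP-hard.

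We have not obtained an $O(pn)$ algorithm for the unconstrained median for all $p$. The remaining range is that of unbounded $p=o(n)$, where we also know no superlinear lower bound. The best dependence on $p$ in Theorem~\ref{thm:ilc} is open as well. We have not considered the Relaxed Edit distance of \citet{marchand}, and our algorithms have not been tested experimentally.

\begin{thebibliography}{99}\small
\bibitem[Alon et~al.(1995)]{alon} Alon,N., Yuster,R. and Zwick,U. (1995) Color-coding. \emph{J. ACM}, \textbf{42}, 844--856.
\bibitem[Ancona et~al.(2019)]{ancona} Ancona,B., Henzinger,M., Roditty,L., Vassilevska Williams,V. and Wein,N. (2019) Algorithms and hardness for diameter in dynamic graphs. In \emph{Proc. ICALP}.
\bibitem[Barahona(1982)]{barahona} Barahona,F. (1982) On the computational complexity of Ising spin glass models. \emph{J. Phys. A}, \textbf{15}, 3241--3253.
\bibitem[Bradley and Holmes(2009)]{bradley} Bradley,R.K. and Holmes,I. (2009) Evolutionary triplet models of structured RNA. \emph{PLoS Comput. Biol.}, \textbf{5}, e1000483.
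\bibitem[de~Fraysseix et~al.(1995)]{fraysseix} de Fraysseix,H., Ossona de Mendez,P. and Pach,J. (1995) A left-first search algorithm for planar graphs. \emph{Discrete Comput. Geom.}, \textbf{13}, 459--468.
\bibitem[Dujmovi\'c and Wood(2005)]{dujmovic} Dujmovi\'c,V. and Wood,D.R. (2005) Stacks, queues and tracks: layouts of graph subdivisions. \emph{Discrete Math. Theor. Comput. Sci.}, \textbf{7}, 155--202.
\bibitem[Feij\~ao and Meidanis(2011)]{feijao} Feij\~ao,P. and Meidanis,J. (2011) SCJ: a breakpoint-like distance that simplifies several rearrangement problems. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, \textbf{8}, 1318--1329.
\bibitem[Fitch(1971)]{fitch} Fitch,W.M. (1971) Toward defining the course of evolution: minimum change for a specific tree topology. \emph{Syst. Zool.}, \textbf{20}, 406--416.
\bibitem[Gabow and Tarjan(1985)]{gabow} Gabow,H.N. and Tarjan,R.E. (1985) A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. Syst. Sci.}, \textbf{30}, 209--221.
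\bibitem[Hartigan(1973)]{hartigan} Hartigan,J.A. (1973) Minimum mutation fits to a given tree. \emph{Biometrics}, \textbf{29}, 53--65.
\bibitem[Kov\'a\v{c}(2011)]{kovac} Kov\'a\v{c},J. (2011) On the complexity of rearrangement problems under the breakpoint distance. arXiv:1112.2172.
\bibitem[Lincoln et~al.(2018)]{lincoln} Lincoln,A., Vassilevska Williams,V. and Williams,R. (2018) Tight hardness for shortest cycles and paths in sparse graphs. In \emph{Proc. SODA}. arXiv:1712.08147.
\bibitem[Marchand et~al.(2024)]{marchand} Marchand,B., Anselmetti,Y., Lafond,M. and Ouangraoua,A. (2024) Median and small parsimony problems on RNA trees. arXiv:2402.03455.
\bibitem[Mohar(2001)]{mohar} Mohar,B. (2001) Face covers and the genus problem for apex graphs. \emph{J. Combin. Theory Ser. B}, \textbf{82}, 102--117.
\bibitem[Probst~Gutenberg et~al.(2020)]{probst} Probst Gutenberg,M., Vassilevska Williams,V. and Wein,N. (2020) New algorithms and hardness for incremental single-source shortest paths in directed graphs. In \emph{Proc. STOC}. arXiv:2001.10751.
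\bibitem[Tremblay-Savard et~al.(2016)]{tremblay} Tremblay-Savard,O., Reinharz,V. and Waldisp\"uhl,J. (2016) Reconstruction of ancestral RNA sequences under multiple structural constraints. \emph{BMC Genomics}, \textbf{17}, 862.
\bibitem[Wexler et~al.(2007)]{wexler} Wexler,Y., Zilberstein,C. and Ziv-Ukelson,M. (2007) A study of accessible motifs and RNA folding complexity. \emph{J. Comput. Biol.}, \textbf{14}, 856--872.
\end{thebibliography}

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:nc}}

The bound $O(pn+n^2)$ was proved in Section~\ref{sec:median}. We prove the bound $p^{O(p)}n$.

Call a block \emph{half} if $f(I)=p/2$ and \emph{minor} if $0<f(I)<p/2$. A half block has \emph{type 1} if it belongs to $T_1$, and \emph{type 2} otherwise. A major block shares an input tree with every other major or half block, so it is compatible with all of them. Two half blocks of the same type also share a tree, so they are compatible.

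The \emph{cells} are $L$ and the gaps of major blocks. Any two cells are nested or disjoint, and each has at least two positions. The \emph{home} of a position is the smallest cell containing it. By compatibility, all positions of a major or half block have the same home, which we call the home of the block.

We compute $c(X)$ for the cells $X$ by increasing size. When $X$ is reached, $g(B)$ is known for every major $B\subseteq X$. We also have
\[
\mu(\spn B)=\min\Bigl\{g(B),\sum_{Y\in\Gamma(B)}\mu(Y)\Bigr\},\qquad
\mu(X)=\sum_{B\text{ major with home }X}\mu(\spn B).
\]
Define $\mu'(X)$ as $\mu(X)$, but over families whose spans miss at least two positions of $X$. It is obtained from the same recursion by recording whether $0$, $1$ or at least $2$ positions are missed. All these values take time $O(n)$ in total.

\paragraph{The surface of an optimal partition.}
The \emph{surface} of a structural partition consists of its blocks that are not enclosed by one of its major blocks. The weight of the partition is at least the sum of $g$ over the major blocks of the surface and of $w$ over its other blocks. The latter weights are non-negative, so $c\ge\mu$ on every interval. For a cell $X$ we claim that
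\begin{equation}\label{eq:slack}
c(X)\le p+\mu'(X)\le\mu(X)+2p.
\end{equation}
The first inequality follows by putting the missed positions in one block. For the second, take a family attaining $\mu(X)$. If it misses fewer than two positions, replace one member $B$ by families attaining $\mu$ on its gaps. The positions of $B$ are now missed, and the value rises by at most $-w(B)\le p$.

Fix a minimum-weight structural partition $S$ of $X$. If the non-major blocks of its surface weigh at least $p$ in total, then $w(S)\ge p+\mu'(X)$, and so $c(X)=p+\mu'(X)$. Assume from now on that they weigh less than $p$. Then
\begin{enumerate}
\item[(i)] the surface of $S$ consists of input blocks, at most $p-1$ of which are minor.
\end{enumerate}
Call a major block $B$ \emph{bad} if $g(B)>\mu(\spn B)$. If the surface has $t$ bad blocks, then $w(S)\ge\mu(X)+t$, because all values are integers. Hence, by \eqref{eq:slack},
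\begin{enumerate}
\item[(ii)] the surface of $S$ has at most $2p$ bad blocks.
\end{enumerate}

\paragraph{The search.}
A node of the search for $X$ is a set $\cJ$ of at most $p-1$ minor blocks contained in $X$. The root is $\emptyset$. To \emph{branch on} a position $q\notin\bigcup\cJ$ is to create, if $|\cJ|<p-1$, a child $\cJ\cup\{J\}$ for every minor $J\subseteq X$ that contains $q$. A node is \emph{correct} if $\cJ$ is contained in the surface of $S$.

At a node $\cJ$ we explore $X$ from the top down. The cell $X$ is \emph{open}. A major block with an open home is \emph{dissolved} if it is contained in $\bigcup\cJ$, and then its gaps are open. Otherwise it is a \emph{frontier} block. A position is \emph{visible} if its home is open. The frontier blocks have disjoint spans. Their gaps contain exactly the invisible positions of $X$, and hence all major blocks in $X$ that are neither dissolved nor frontier.

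At a correct node no dissolved block belongs to $S$. So the block of $S$ containing a visible position is on the surface. Together with (i), this gives:
\begin{enumerate}
\item[(iii)] at a correct node, if a frontier block is not in $S$, each of its positions lies in a minor block of the surface of $S$.
\end{enumerate}
The node is processed in three steps.

\emph{Step 1.} Suppose that some $J\in\cJ$ meets the span of a frontier block $B$. Branch on one position of $B\setminus\bigcup\cJ$ and stop. If the node is correct, then $B\notin S$, since $B$ would intersect or enclose $J$. By (iii), some child is correct.

\emph{Step 2.} Now $\bigcup\cJ$ consists of visible positions. Stop if two blocks of $\cJ$ conflict, since the node is then not correct. Let $Q$ be the set of visible positions that lie neither in $\bigcup\cJ$ nor in a frontier block. No major block meets $Q$. Call a half block \emph{available} if it meets $Q$ and is compatible with all blocks of $\cJ$. Such a block is contained in $Q$.

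We try to partition $Q$ into compatible available blocks. Start with all available blocks of type 1. Whenever a position of $Q$ is uncovered, add the available block of type 2 that contains it, and discard the blocks of type 1 that conflict with the added block. If the required block always exists, this ends with the desired partition, and we go to Step 3.

Otherwise, tracing back the failure gives positions $q_0,\dots,q_t\in Q$, with $t\ge0$, such that:
\begin{itemize}
\item $q_0$ is in no available block of type 1, and $q_t$ is in no available block of type 2;
\item for $r<t$, the position $q_r$ is in a block $H_r$ of type 2, and $q_{r+1}$ is in a block $K_{r+1}$ of type 1 that conflicts with $H_r$.
\end{itemize}
Branch on $q_0$ and on $q_t$, and stop.

Suppose that the node is correct but no child is. Then neither $q_0$ nor $q_t$ is in a minor block of $S$. For $0<r<t$, the position $q_r$ is in two half blocks, and hence in no other input block. By (i), the block of $S$ containing each $q_r$ is therefore a half block, and it is available because $\cJ\subseteq S$. For $q_0$ it has type 2. If it has type 2 for $q_r$, with $r<t$, then it is $H_r$, so $K_{r+1}\notin S$ and it has type 2 for $q_{r+1}$. This contradicts the property of $q_t$.

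\emph{Step 3.} Take $\cJ$, the half blocks found in Step 2, and the frontier blocks with optimal partitions of their gaps. They form a structural partition of $X$ of weight
\[
W=w(\cJ)+\sum_{B\text{ frontier}}g(B).
\]
Record it. Choose $2p+1$ bad frontier blocks, or all of them if there are fewer, and branch on the first position of each.

Suppose that the node is correct and $W>w(S)$. Every major block of the surface of $S$ lies in the span of a frontier block, so
\[
w(S)\ge w(\cJ)+\sum_{B\text{ frontier},\,B\in S}g(B)+\sum_{B\text{ frontier},\,B\notin S}\mu(\spn B).
\]
Thus some bad frontier block is missing from $S$. By (ii), one of the chosen blocks is missing, and by (iii) some child is correct.

In all cases, a correct node records a partition of weight $w(S)$ or has a correct child. The root is correct and the depth is bounded, so weight $w(S)$ is recorded. Hence, with or without our assumption on $S$, the value $c(X)$ is the minimum of $p+\mu'(X)$ and of the recorded weights. A median is recovered by backtracking.

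\paragraph{Time per node.}
Let $a$ be the number of visible positions. We store for each cell the sorted list of positions of which it is the home, and for each position the input blocks containing it. The exploration then lists the visible positions in order in time $O(pa)$.

In Step 1 we scan each $J\in\cJ$ until we meet a position that is invisible or in a frontier block. This takes at most $a+1$ steps per block. The compatibility tests of Step 2 are done by labelling each visible position, for each $J\in\cJ$, with the gap of $J$ that contains it, if any.

It remains to find the blocks to discard when a block $H$ of type 2 is added. A block $K$ conflicts with $H$ exactly when it meets $H$ or has a gap containing part, but not all, of $H$. For each $h\in H$, we first discard the remaining block of type 1 that contains $h$, if any. We then look at the smallest gap of a remaining block of type 1 that contains $h$, and discard that block, repeating until the gap contains $H$ or there is no such gap. The gaps of the available blocks of type 1 form a fixed forest under inclusion. In a fixed forest of size $O(a)$, any $O(a)$ node deletions and queries for the nearest undeleted ancestor take time $O(a)$ in total \citep{gabow}. A node therefore takes time $p^{O(1)}a$.

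\paragraph{Total time.}
A node has at most $(2p+1)p$ children, so each search has $p^{O(p)}$ nodes. We show that a given cell $Y$ is open in the searches of at most $p^p$ other cells.

Let $B_1,\dots,B_t$ be the major blocks that have $Y$ inside a gap, innermost first. Suppose that $Y$ is open at a node $\cJ$ of the search for $X\ne Y$. Then $X$ is the home of some $B_s$, and $\cJ$ covers $\min B_1,\dots,\min B_s$. If $s<t$, it does not cover $\min B_{s+1}$, which lies outside $X$.

Consider the following process, which depends only on $Y$. Start with no blocks. At each step, take the least $r$ for which $\min B_r$ is uncovered, and add one of the at most $p$ input blocks that contain this position. If the choices are made from $\cJ$, then after at most $p-1$ steps the least uncovered index is $s+1$, where $t+1$ means that all are covered. So $s$, which determines $X$, takes at most $1+p+\dots+p^{p-1}\le p^p$ values.

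Each position is thus visible at $p^{O(p)}$ nodes over all searches, and the total time is $p^{O(p)}n$.\qed

\subsection*{Proof of Theorem~\ref{thm:lb}}

By color-coding, detecting a $k$-cycle reduces to polylogarithmically many instances in which the vertices form $k$ cyclically ordered classes and each edge goes from one class to the next \citep{alon,lincoln}. In such a graph $G$, the $k$-cycles are the closed walks of length $k$. We construct, in time $m\log^{O(1)}m$, three trees with $n=O(m\log m)$ whose median cost tells whether such a walk exists.

\paragraph{Rows.}
Delete isolated vertices, and name the others by distinct strings of $b=O(\log m)$ bits. Write an edge $(u,v)$ as the string $uv$. Let $\Lambda_0$ and $\Lambda_{2b}$ be the vertex set. For $1\le r\le b$, let $\Lambda_r$ be the set of prefixes of length $b+r$ of edges. For $1\le r<b$, let $\Lambda_{b+r}$ be the set of suffixes of length $2b-r$ of edges.

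Join $\Lambda_r$ to $\Lambda_{r+1}$ by all arcs that append a bit if $r<b$, and by all arcs that delete the first bit if $r\ge b$. There is a walk from $u\in\Lambda_0$ to $v\in\Lambda_{2b}$ exactly when $(u,v)$ is an edge. Give an arc color 1 or 2 according to the bit appended or deleted. Between two layers, each color forms a matching that preserves lexicographic order. Concatenate $k$ copies of this graph cyclically, identifying $\Lambda_{2b}$ in each copy with $\Lambda_0$ in the next.

Now replace each layer by two \emph{rows}: a copy in increasing order, which receives the incoming arcs, followed by a copy in decreasing order, which sends the outgoing arcs. Join the two copies of each string by an arc of color 3. We obtain $4bk$ cyclically ordered rows of size $O(m)$. Between consecutive rows, each color forms an order-reversing matching. A \emph{tour} is a closed walk that visits each row once. A tour exists exactly when $G$ has a closed walk of length $k$.

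\paragraph{The trees.}
Write the rows from left to right, between the positions $0$ and $n+1$. Replace each vertex $x$ by four consecutive \emph{ports} $x_1,x_2,x_3,x_4$, each a run of four positions. If $x$ is in the first row, insert another run $z_x$ of four positions between $x_2$ and $x_3$. The \emph{main blocks} are:
\begin{itemize}
\item the \emph{idle} blocks $x_1\cup x_2$ and $x_3\cup x_4$;
\item the \emph{active} block $x_2\cup x_3$, together with $z_x$ if it exists;
\item the \emph{arc} block $x_4\cup y_1$ for each arc $x\to y$.
\end{itemize}
An arc block has the color of its arc. The first idle block, the active block and the second idle block of $x$ have colors $3,1,2$ in an increasing row, and $1,2,3$ in a decreasing row.

Blocks of the same color are then disjoint. They also do not cross. Idle and active blocks are intervals. Two arc blocks of the same color either join the same two rows and are nested, or join disjoint pairs of cyclically consecutive rows.

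The tree $T_r$ consists of $\{0,n+1\}$, the main blocks of color $r$, and \emph{fillers} for the runs that remain uncovered. A port $q_1<q_2<q_3<q_4$ is uncovered in at most two colors. We fill it with $\{q_1,q_2\},\{q_3,q_4\}$ in the first such color and with $\{q_1,q_4\},\{q_2,q_3\}$ in the second. A run $z_x$ is uncovered in exactly two colors. We fill it with two consecutive pairs in one and with the single block $z_x$ in the other.

Apart from $\{0,n+1\}$, every input block lies in exactly one tree, and distinct input blocks have distinct spans. So under both distances these blocks have weight $1$, and an ILC median minimizes their number.

\paragraph{Counting blocks.}
Let $P$ be the number of ports and $Z$ the size of the first row. We claim that an ILC tree with at most $P/2+Z-1$ non-root blocks exists exactly when a tour exists.

Given a tour, take its arc blocks, the active blocks of its vertices, the idle blocks of all other vertices, and the block $z_y$ for each other vertex $y$ of the first row. The arc blocks occupy disjoint cyclic intervals, so these blocks are compatible. There are $P/2+Z-1$ of them.

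Conversely, let $M$ be an ILC tree. Suppose that $s$ ports are covered by fillers in $M$, and that $M$ has $t$ active blocks in the first row. A main block contains two ports, and a filled port needs two blocks. So the number of non-root blocks is at least
\[
(P-s)/2+2s+(Z-t)=P/2+Z+3s/2-t.
\]
Call $x$ \emph{traversed} if both $x_1$ and $x_4$ lie in arc blocks of $M$. A row has at most one traversed vertex: if $x$ is to the left of $x'$, an arc block leaving $x$ crosses any arc block entering $x'$. A vertex whose active block is in $M$ is traversed or has a filled port. Hence $t\le1+s$, and $M$ has at least $P/2+Z-1+s/2$ non-root blocks.

If $M$ has at most $P/2+Z-1$ of them, then $s=0$ and $t=1$. So some $x$ in the first row is traversed. If an arc block of $M$ enters $y$, then $y_1\cup y_2\notin M$. Since $s=0$, the active block of $y$ is in $M$, and $y$ is traversed. Following arcs from $x$, we therefore return to a traversed vertex of the first row, which must be $x$. This is a tour.\qed

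\subsection*{Proof of Theorem~\ref{thm:np}}

Computing the independence number $\alpha(G)$ is NP-hard for 2-connected cubic planar graphs $G=(V,E)$ \citep{mohar}. We reduce from this problem.

\paragraph{Ordering the incidences.}
A \emph{link} is a pair $(v,e)$ with $v$ an endpoint of $e$. We order the links so that the link sets of distinct vertices do not cross, and neither do those of distinct edges. Such two-page layouts are well known \citep[see][]{fraysseix}, and one is obtained as follows.

Embed $G$ in the sphere. Alongside the edges of a spanning tree, draw a tree on $V$ that meets $G$ only at the vertices. A thin neighborhood of this tree is a disc whose boundary crosses each edge twice, once near each end. Order the links along the boundary. The links of the vertices are joined by disjoint stars inside the disc, and those of the edges by disjoint arcs outside it, as required. This takes polynomial time.

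\paragraph{The four trees.}
Replace each link $\ell$ by a run of four positions. The outer two are its \emph{anchors}, and the inner two form a block $H_\ell$. For each vertex $v$, insert two more positions, forming a block $H_v$, just before the last anchor of one of its links. Let $\Phi_v$ consist of all positions of the three runs of $v$, including $H_v$. For an edge $e$ with links $\ell,\ell'$, let $\Phi_e$ consist of their four anchors, $H_\ell$ and $H_{\ell'}$.

Put $W=4|E|$. For each $u\in V\cup E$, attach $W$ new positions to the left of its first run and $W$ to the right of its last run. If a vertex and an edge attach positions to the same side of a run, their order is arbitrary. The \emph{wall} of $u$ consists of the $W$ nested two-element blocks that pair its left positions with its right positions. The \emph{cover} of $u$ cuts the same $2W$ positions into consecutive pairs. Finally, add the positions $0$ and $n+1$.

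All four trees contain $\{0,n+1\}$, and their other blocks are as follows.
\begin{itemize}
\item $A$ and $B$ contain the walls of the vertices and the covers of the edges. For each vertex $v$, the tree $A$ contains $H_v$, the three blocks $H_\ell$ of $v$, and the block formed by the six anchors of $v$. The tree $B$ contains $\Phi_v$.
\item $C$ and $D$ contain the walls of the edges, the covers of the vertices, and all blocks $H_v$. For each edge $e$ with links $\ell,\ell'$, the tree $C$ contains $H_\ell$ and $\Phi_e\setminus H_\ell$. The tree $D$ contains $H_{\ell'}$ and $\Phi_e\setminus H_{\ell'}$.
\end{itemize}
By the choice of the order, these are RNA trees. We call the input blocks that contain anchors \emph{cores}.

The phylogeny is $((A,B),(C,D))$. Let $X$ be the tree at the parent of $A,B$, and $Y$ the tree at the parent of $C,D$. By the triangle inequality the root may be assigned $X$, so the cost is
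\[
d(A,X)+d(B,X)+d(X,Y)+d(Y,C)+d(Y,D).
\]

\paragraph{Excess.}
Consider first the IL distance. Suppose that a block lies in $a$ of the trees $A,B$ and in $b$ of the trees $C,D$. Let $x,y\in\{0,1\}$ indicate whether it lies in $X$ and in $Y$. It contributes
\[
a+b+2x(1-a)+2y(1-b)+|x-y|
\]
to the cost. Its \emph{excess} is this quantity minus its minimum over $x,y$. Excesses are non-negative, and their total differs from the cost by a constant computable from the input. Direct evaluation gives the following.
\begin{center}\small
\begin{tabular}{|l|c|l|}
\hline
Block & $(a,b)$ & Excess\\
\hline
$\{0,n+1\}$ & $(2,2)$ & $0$ if $x=y=1$\\
in a vertex wall or edge cover & $(2,0)$ & $0$ if $(x,y)=(1,0)$; at least $1$ if $x=0$\\
in an edge wall or vertex cover & $(0,2)$ & $0$ if $(x,y)=(0,1)$; at least $1$ if $y=0$\\
$H_\ell$ & $(1,1)$ & $|x-y|$\\
$H_v$ & $(1,2)$ & at least $1-x$, with equality if $y=1$\\
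vertex core & $(1,0)$ & $0$ if $x=y=0$; $1$ if $(x,y)=(1,0)$\\
edge core & $(0,1)$ & $0$ if $x=y=0$; $1$ if $(x,y)=(0,1)$\\
not an input block & $(0,0)$ & $0$, $3$, $4$ if $x+y=0$, $1$, $2$\\
\hline
\end{tabular}
\end{center}
Let $\delta$ be the number of links $\ell$ with $H_\ell\in X\,\Delta\,Y$, plus the number of vertices $v$ with $H_v\notin X$.

\paragraph{Regular solutions.}
A vertex $v$ is \emph{regular} if the blocks of $X$ that meet $\Phi_v$ are those of $A$ or those of $B$. An edge is regular if the same holds for $Y$, with $C$ and $D$. A solution is regular if all vertices and edges are regular, $X\supseteq A\cap B$ and $Y\supseteq C\cap D$. Any choice between the two options at each vertex and edge gives a regular solution. It satisfies ILC and has excess $|V|+|E|+\delta$.

Let $U$ be the set of vertices that follow $B$, and let $m(U)$ be the number of edges inside $U$. The tree $Y$ contains exactly one of the two blocks $H_\ell$ of an edge. With the better choice, the edge adds $0$ to $\delta$ if exactly one endpoint is in $U$, and $1$ otherwise. Since $G$ is cubic, $m(V\setminus U)=|E|-3|U|+m(U)$. The best value of $\delta$ for a given $U$ is thus
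\[
|U|+m(U)+m(V\setminus U)=|E|-2\bigl(|U|-m(U)\bigr).
\]
The maximum of $|U|-m(U)$ is $\alpha(G)$, because deleting one endpoint of each edge inside $U$ leaves an independent set. So the best regular solution has $\delta=|E|-2\alpha(G)$, and its excess is less than $W$.

\paragraph{Arbitrary solutions.}
Let $(X,Y)$ be an optimal unconstrained solution. Its excess is less than $W$, so $X$ contains a block of every vertex wall and $Y$ a block of every edge wall. Of any two vertices, one has no link of the other between its first and last links, and its wall separates them. Hence no block of $X$ meets two sets $\Phi_v$. Likewise, no block of $Y$ meets two sets $\Phi_e$. In particular, $X$ contains no edge core and $Y$ no vertex core.

Charge to a vertex $v$ the excess of the cores and non-input blocks of $X$ that meet $\Phi_v$. Charge to an edge $e$ the excess of those of $Y$ that meet $\Phi_e$. For a non-input block lying in both $X$ and $Y$, charge only $2$ on each side. No excess is counted twice, so the total excess is at least $\delta$ plus the sum of the charges.

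A regular vertex has charge $1$. If $v$ is not regular, some non-input block of $X$ meets $\Phi_v$. If that block contains all anchors of $v$, it meets several sets $\Phi_e$, so it is not in $Y$ and is charged $3$. Otherwise it is charged at least $2$, and another block containing an anchor is charged at least $1$. So an irregular vertex has charge at least $3$. By the same argument, an edge has charge $1$ if it is regular and at least $3$ otherwise.

The value $\delta$ depends on four bits at each vertex, which record whether $H_v$ and its three blocks $H_\ell$ are in $X$. It also depends on two bits at each edge, which record whether its blocks $H_\ell$ are in $Y$. Changing one bit changes $\delta$ by at most $1$. The regular patterns are $1111$ and $0000$ at a vertex, and $10$ and $01$ at an edge. Every pattern is within two changes of a regular one, and an irregular vertex or edge has a surplus charge of at least $2$. Rounding all patterns therefore gives a regular solution of no larger excess.

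The minimum excess is thus $|V|+2|E|-2\alpha(G)$. It is attained by an ILC solution, so it is the same under NC, BPC and ILC. This proves the three IL cases.

\paragraph{The RF\_ILC case.}
Use the same instance, with excess defined for base pairs instead of blocks. The two cores of a vertex have the same base pair, with $(a,b)=(2,0)$. The two cores of an edge have the same base pair, with $(a,b)=(0,2)$. All other input blocks have two elements and keep their line in the table. A regular solution now has excess $\delta$, and every ILC solution has excess at least $\delta$.

An optimal ILC solution has excess less than $W$, so it again keeps a block of every wall. Then $X$ contains no edge core and $Y$ no vertex core. Since only input blocks are allowed, all vertices and edges are regular. The minimum excess is therefore $|E|-2\alpha(G)$.\qed

\end{document}
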